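\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\fF}{\mathfrak F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bu}{\mathbf u}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\dist}{\operatorname{dist}}
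\newcommand{\Col}{\operatorname{Col}}
\newcommand{\step}[2]{\medskip\noindent{\it Step #1. #2}}

\title{\bf Sharp Convergence Exponents for Mean-Field Control\\
of Stochastic Volterra Integral Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An optimal control problem for a mean-field stochastic Volterra integral
equation in $\R^n$ is compared with the centralized control of $N$ interacting
particles. The data are Lipschitz and may be path-dependent, the kernels may be
singular, and the diffusion may be controlled and degenerate. No convexity is
assumed. Let $\alpha$ be the H\"older order of the paths. Up to logarithms, the
values converge at the rate $N^{-\min\{\alpha,1/2\}}$ in every dimension when
the interaction is of McKean's type, and at the rate $N^{-\alpha/(1+n\alpha)}$
when it is Wasserstein-Lipschitz. Both exponents are shown to be optimal. With
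an additive common noise, a problem is constructed for which no algebraic rate
holds. The main tool is an extension of Dudley's entropy bound to samples that
are controlled jointly.
\end{abstract}

\noindent{\bf Keywords.} Mean-field stochastic Volterra integral equation,
optimal control, particle system, rate of convergence, chaining, common noise.

\medskip
\noindent{\bf AMS Mathematics subject classification.} 60H20, 93E20, 49N80, 60K35.

\section{Introduction.}

Fix $T>0$. On a complete probability space $(\Omega,\mathcal F,\PP)$, take three
independent objects: a $d$-dimensional Brownian motion $W(\cdot)$, a continuous
$\R^n$-valued process $\f(\cdot)$, and a uniform random variable $\zeta$, which
allows controls to be randomized. Let $\mathbb F$ be the augmented filtration
generated by $W(\cdot)$, with $(\f(\cdot),\zeta)$ known at time $0$. The
prototype of a mean-field model is the McKean--Vlasov stochastic differential
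equation (SDE, for short)
\begin{equation}\label{MV}
dX(t)=\Big(\int\theta(X(t),y)\mu_t(dy)\Big)dt+dW(t),\qquad\mu_t=\Law X(t).
\end{equation}
It owes its meaning to a classical theorem (McKean \cite{McK}, Sznitman
\cite{Szn}). If $\theta$ is Lipschitz, then $N$ particles interacting through
$\theta$ follow independent copies of \eqref{MV} up to an error of order
$N^{-1/2}$, whatever the dimension.

Shi--Wang--Yong \cite{SWY} added memory and control to this model. They studied
mean-field forward stochastic Volterra integral equations (MF-FSVIEs, for short)
with interactions as in \eqref{MV}, developed the backward equations dual to
them, and derived a maximum principle. We consider the controlled MF-FSVIE
\begin{equation}\label{state}
X(t)=\f(t)+\int_0^tb(t,s,X,u(s),\mu_s)ds+\int_0^t\sigma(t,s,X,u(s),\mu_s)dW(s),
\qquad\mu_s=\Law X(s),
\end{equation}
whose coefficients at time $s$ may depend on the path of $X$ up to $s$. Let $U$
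be a compact metric space, and $\cU$ the set of $\mathbb F$-progressively
measurable $U$-valued processes. The cost and the value are
\begin{equation}\label{cost}
J(u)=\E\Big[\int_0^Tg(s,X,u(s),\mu_s)ds+G(X,\mu_T)\Big],\qquad
V=\inf_{u\in\cU}J(u).
\end{equation}

This problem is meant to describe a large population. Let $(\f^i,\zeta^i,W^i)$,
$1\le i\le N$, be independent copies of $(\f,\zeta,W)$. Let $\cU_N$ be the set of
$U^N$-valued processes $\bu=(u^1,\dots,u^N)$ that are progressively measurable
for the filtration generated by {\it all} the copies. With
$\mu^N_s=\frac1N\sum_i\delta_{X^i(s)}$, put
\begin{gather}
X^i(t)=\f^i(t)+\int_0^tb(t,s,X^i,u^i(s),\mu^N_s)ds
+\int_0^t\sigma(t,s,X^i,u^i(s),\mu^N_s)dW^i(s),\label{particles}\\
J_N(\bu)=\frac1N\sum_{i=1}^N\E\Big[\int_0^Tg(s,X^i,u^i(s),\mu^N_s)ds
+G(X^i,\mu^N_T)\Big],\qquad V_N=\inf_{\bu\in\cU_N}J_N(\bu).\label{costN}
\end{gather}
The question is how far $V_N$ is from $V$. An upper bound for $V_N$ follows from
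propagation of chaos; for uncontrolled MF-FSVIEs, see Pr\"omel--Scheffels
\cite{PS}. The lower bound is the difficult one. A planner who sees every
particle can correlate them at will, and can exploit the fluctuations of the
sample.

For SDEs, convergence without a rate was proved by Lacker \cite{Lac}, and by
Djete--Possama\"\i--Tan \cite{DPT} with path dependence and common noise. The rate
is $1/N$ when the limiting value function is smooth (Germain--Pham--Warin
\cite{GPW}), but such smoothness generally fails without convexity. The first
algebraic rate for non-convex diffusion models is due to
Cardaliaguet--Daudin--Jackson--Souganidis \cite{CDJS}. Daudin--Delarue--Jackson
\cite{DDJ} asked for the optimal rate, and for conditions making it
dimension-free. They obtained $N^{-1/2}$ for costs that are Lipschitz and
semiconcave in $H^{-s}$ with $s>n/2+2$, a smoothness requirement that grows with
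$n$. See also Cecchin--Daudin--Jackson--Martini \cite{CDJM} and
Bayraktar--Ekren--Zhang \cite{BEZ}. Recently, Munoz \cite{Mun} proved the optimal
rate $N^{-1/n}$ ($n\ge3$) for Wasserstein-Lipschitz costs, with or without
additive common noise. The results of \cite{DDJ,Mun} concern Markovian dynamics on
the torus with additive nondegenerate noise, and are uniform in the initial
configuration. Bouchard--Tan \cite{BT} treat a different, path-dependent problem,
in which all the particles receive the same control. The known approaches to
non-convex problems with individual controls use a Hamilton--Jacobi equation on
the space of measures, or smoothing by the heat kernel. Neither applies directly
to \eqref{state}, for which we know of no previous rate.

Let $\alpha\in(0,1)$ be the H\"older order of the paths. Thus $\alpha=\frac12$ for
SDEs and for smooth Volterra kernels, and $\alpha=H$ for the kernel
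$(t-s)^{H-1/2}$. Our results are as follows. First, if the interaction goes through
Lipschitz kernels, as in \eqref{MV} and \cite{SWY}, then
\begin{equation}\label{rate1}
|V_N-V|\le KN^{-\min\{\alpha,1/2\}}(\log N)^K .
\end{equation}
So for $\alpha\ge\frac12$, {\sl McKean's exponent $\frac12$ survives centralized
control in every dimension}. No convexity, ellipticity or further smoothness is
needed. To our knowledge this is new even for SDEs. Second, for general
Wasserstein-Lipschitz interactions,
\begin{equation}\label{rate2}
|V_N-V|\le KN^{-\alpha/(1+n\alpha)}(\log N)^K .
\end{equation}
Third, both exponents are optimal for every $n$ and $\alpha$. In particular, the
Markovian exponent $1/n$ is false for systems with memory. Finally, common noise
changes the answer completely. We construct one Lipschitz problem with a kernel
interaction and an additive common noise such that $V-V_N\ge c(\log N)^{-5}$ for
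all $N\ge3$.

The proof of \eqref{rate1}--\eqref{rate2} has two parts. An exact penalty and a
separation argument turn the mean-field problem into a family of ordinary
one-particle problems, in the spirit of Lagrangian relaxation (Whittle
\cite{Whi}). We then show that, uniformly over such a family, $N$ jointly
controlled particles cannot beat the one-particle values by more than Dudley's
entropy integral.

Section 2 contains the hypotheses and the basic estimates. The chaining inequality
is proved in Section 3, and the rates in Section 4. Section 5 presents the lower
bounds.

\section{Preliminary Results.}

\subsection{Hypotheses.}

Let $\cC=C([0,T];\R^n)$ and $\|x\|_t=\sup_{r\le t}|x(r)|$. Let $\cP$ be the set
of probability measures on $\R^n$ with finite first moment, with the Wasserstein
distance $\cW_1$. We write $\mu(f)=\int f\,d\mu$. For a $C^1$ function $k$ on
$(s,T]$ and $\beta\in\R$, let
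$$[k]_{s,\beta}=\sup_{s<t\le T}\Big((t-s)^{-\beta}|k(t)|+(t-s)^{1-\beta}|k'(t)|\Big).$$
Fix $\alpha\in(0,1)$. We collect the running data and measure them as follows:
$$\Psi(s,x,u,\mu)=\big(b(\cdot,s,x,u,\mu),\sigma(\cdot,s,x,u,\mu),g(s,x,u,\mu)\big),
\qquad|\Psi|_s=[b]_{s,\alpha-1}+[\sigma]_{s,\alpha-\frac12}+|g|.$$

\noindent{\bf(H1)} The maps $b,\sigma,g,G$ are Borel, $b$ and $\sigma$ are $C^1$ in
$t\in(s,T]$, and $u\mapsto\Psi(s,x,u,\mu)$ is continuous for $|\cdot|_s$. There is
$L\ge1$ such that, for all $s<T$, $x,x'\in\cC$, $u\in U$ and $\mu,\mu'\in\cP$,
\begin{gather}
|\Psi(s,x,u,\mu)|_s+|G(x,\mu)|\le L,\label{bounded}\\
|\Psi(s,x,u,\mu)-\Psi(s,x',u,\mu')|_s\le L\big(\|x-x'\|_s+\cW_1(\mu,\mu')\big),\notag\\
|G(x,\mu)-G(x',\mu')|\le L\big(\|x-x'\|_T+\cW_1(\mu,\mu')\big).\notag
\end{gather}
Also, $\|\f(0)\|_{L^q}\le L\sqrt q$ and
$\|\f(t)-\f(t')\|_{L^q}\le L\sqrt q\,|t-t'|^\alpha$ for all $q\ge2$ and
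$t,t'\in[0,T]$.

\medskip
The next hypothesis says that the interaction is of McKean's type. It is in force
only when mentioned.

\medskip
\noindent{\bf(H2)} There is a map $\theta:\R^\ell\times\R^n\to\R^\ell$ with
$1$-Lipschitz components such that
$$|\Psi(s,x,u,\mu)-\Psi(s,x,u,\mu')|_s+|G(x,\mu)-G(x,\mu')|
\le L\sup_{|z|\le L(1+\|x\|_T)}\big|(\mu-\mu')(\theta(z,\cdot))\big|.$$

\begin{example}
Let $U$ be a compact subset of a Euclidean space, and
$$b(t,s,x,u,\mu)=(t-s)^{\beta_0}\,
\bar b\Big(s,x,u,\int\theta^b(s,x(s),u,y)\mu(dy)\Big),$$
with $\bar b$ bounded, Lipschitz and non-anticipative, and $\theta^b$ Lipschitz.
Let $\sigma$ have the same form with an exponent $\beta_1$, and let $g,G$ have the
same form without the power. The conditions on the coefficients in (H1)--(H2) hold
whenever $\alpha\le\min\{\beta_0+1,\beta_1+\frac12\}$. Here $z=(s,x(s),u)$, and
$\theta$ lists the rescaled interaction kernels. SDEs correspond to
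$\beta_0=\beta_1=0$. The non-separated coefficients
$b\big(t,s,x(s),u,\int\theta^b(t,s,x(s),u,y)\mu(dy)\big)$ of \cite{SWY} are covered
with $\alpha=\frac12$, if the functions involved and their first derivatives are
bounded and Lipschitz.
\end{example}

Except in Section 3, we take $N\ge3$, and $K$ denotes a constant that depends only
on $n,d,\ell,\alpha,L,T$ and may vary between occurrences. We write $a\lesssim a'$
for $a\le K(\log N)^Ka'$. We fix $p=4/\alpha$.

\subsection{Estimates for stochastic Volterra integral equations.}

In this subsection the filtration may be any one that satisfies the usual
conditions, for which $W$ is a Brownian motion and $\f$ is known at time $0$.

\begin{lemma}\label{integrals}
Let $k_0(t,s),k_1(t,s)$ be measurable random kernels, progressively measurable in
$s$, with
$[k_0(\cdot,s)]_{s,\alpha-1}+[k_1(\cdot,s)]_{s,\alpha-\frac12}\le\eta(s)$. Let
$$I(t)=\int_0^tk_0(t,s)ds+\int_0^tk_1(t,s)dW(s).$$
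If $q\ge p$ and $\E\int_0^T\eta^qds<\infty$, then $I$ has a continuous version, and
\begin{equation}\label{maximal}
\E\|I\|_\tau^q\le K_q\int_0^\tau\E\,\eta(s)^qds,\qquad\tau\in[0,T].
\end{equation}
If $\eta\le L$, then $\|I(t')-I(t)\|_{L^q}\le K\sqrt q\,|t'-t|^\alpha$ for all
$q\ge2$.
\end{lemma}

\begin{proof}
Let $t<t'\le\tau$. A function $k$ on $(s,T]$, extended by zero, satisfies
$|k(t')-k(t)|\le[k]_{s,\beta}w_\beta(s)$, where
$$w_\beta(s)=1_{[t,t')}(s)(t'-s)^\beta+1_{[0,t)}(s)\int_{t-s}^{t'-s}r^{\beta-1}dr.$$
By scaling, $\|w_\beta\|_{L^a}\le K_{a,\beta}(t'-t)^{\beta+1/a}$ whenever
$0<\beta+\frac1a<1$. Use this with $(\beta,\frac1a)=(\alpha-1,1-\frac1q)$ and
$(\alpha-\frac12,\frac12-\frac1q)$. The inequalities of H\"older and
Burkholder--Davis--Gundy give
$$\E|I(t')-I(t)|^q\le K_q(t'-t)^{\alpha q-1}\int_0^\tau\E\,\eta(s)^qds.$$
Since $\alpha q\ge4$, Kolmogorov's criterion yields \eqref{maximal}. If $\eta\le L$,
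take $a=1$ and $a=2$ instead, and recall that the Burkholder--Davis--Gundy constant
for continuous martingales is $O(\sqrt q)$.
\end{proof}

An {\it input} is a progressively measurable process $(u,\nu)$ with values in
$U\times\cP$. Let $X^{u,\nu}$ solve the equation in \eqref{state} with $\nu_s$ in
place of $\mu_s$, and let
$$c(u,\nu)=\int_0^Tg(s,X^{u,\nu},u(s),\nu_s)ds+G(X^{u,\nu},\nu_T).$$
By \eqref{maximal} and Picard iteration, this equation, \eqref{state} and
\eqref{particles} have unique continuous solutions. The last two are special cases
of the first, with $\nu=\mu$ and $\nu=\mu^N$.

By Lemma \ref{integrals}, any such solution $X$ satisfies $\E\|X\|_T^{2p}\le K$ and
has sub-Gaussian increments. By a union bound, outside an event of probability
$N^{-2p}$ we have $|X(0)|\le K\sqrt{\log N}$, and for every $j\ge0$ all increments
over dyadic intervals of length $T2^{-j}$ are at most
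$K2^{-j\alpha}\sqrt{j+\log N}$. Summing dyadic increments, we find
$R=K\log N\ge1$ such that
\begin{equation}\label{tail}
\PP(X\notin\cK)\le N^{-2p},\qquad
\cK=\Big\{x\in\cC\Bigm|\|x\|_T\le R,\
|x(t)-x(t')|\le R\big(|t-t'|^\alpha+\tfrac1N\big)\ \ \forall t,t'\Big\}.
\end{equation}
Let $\pi$ be the projection of $\R^n$ onto the closed ball of radius $R$.

\begin{lemma}\label{truncation}
Replace the arguments $(x,\mu)$ of $\Psi$ and $G$ by $(\pi\circ x,\pi_\#\mu)$. Then
{\rm(H1)} remains true, and each of $J(u)$, $J_N(\bu)$ changes by at most $K/N$.
\end{lemma}

\begin{proof}
The first claim holds because $\pi$ is $1$-Lipschitz. Let $(X,\mu)$ and
$(\tilde X,\tilde\mu)$ be the old and the new solutions. Their data at time $s$
differ by at most
$$L\big(\|X-\tilde X\|_s+\cW_1(\mu_s,\tilde\mu_s)\big)
+L\big(\|X-\pi\circ X\|_T+\cW_1(\mu_s,\pi_\#\mu_s)\big).$$
In each bracket, the second term is at most the mean of the first. The second
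bracket has $L^p$-norm at most $K/N$, by \eqref{tail} and the Cauchy--Schwarz
inequality. Now use \eqref{maximal} and Gronwall's inequality. For
\eqref{particles}, replace means by averages over $i$.
\end{proof}

From here to the end of the proof of Theorem \ref{main}, we work with the truncated
data. Put
$$\cG=\begin{cases}
\big\{\pm\big(\theta_l(z,\pi(\cdot))-\theta_l(z,0)\big)\bigm|l\le\ell,\
|z|\le L(1+R)\big\},&\text{if (H2) is assumed},\\[2pt]
\big\{f\circ\pi\bigm|f\text{ is $1$-Lipschitz},\ f(0)=0\big\},&\text{otherwise},
\end{cases}$$
and $\rho(\mu,\mu')=\sup_{f\in\cG}|\mu(f)-\mu'(f)|$. The class $\cG$ is symmetric and
totally bounded in the uniform norm. Its members are $1$-Lipschitz, vanish at $0$,
and are bounded by $R$. The truncated data satisfy the Lipschitz conditions of (H1)
with $\rho$ in place of $\cW_1$ and $K$ in place of $L$.

\begin{lemma}\label{stability}
{\rm(i)} If two inputs coincide on $[0,T]\times\Omega_0$ for some event $\Omega_0$,
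then the corresponding solutions coincide almost surely on $\Omega_0$.

{\rm(ii)} For inputs $(u,\nu)$ and $(u,\nu')$,
\begin{equation}\label{Lp}
\E\|X^{u,\nu}-X^{u,\nu'}\|_t^p\le K\int_0^t\E\,\rho(\nu_s,\nu'_s)^pds,\qquad t\in[0,T].
\end{equation}

{\rm(iii)} If $D$ is a random variable with $\rho(\nu_s,\nu_s')\le D$ for all
$s\in[0,T]$, then
\begin{equation}\label{L1}
\E\|X^{u,\nu}-X^{u,\nu'}\|_T+\E|c(u,\nu)-c(u,\nu')|\le K\,\E D .
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $\tau$ be the infimum of the times $t$ such that the inputs differ on a
subset of $[0,t]$ of positive measure. It is a stopping time, and it is infinite on
$\Omega_0$. Let $\Delta$ be the difference of the solutions. Applying
\eqref{maximal} to the kernels multiplied by $1_{\{s\le\tau\}}$, we get
$\E\|\Delta\|_{t\wedge\tau}^p\le K\int_0^t\E\|\Delta\|_{s\wedge\tau}^pds$. Hence
$\Delta=0$ up to time $\tau$.

(ii) This follows from \eqref{maximal} and Gronwall's inequality.

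(iii) We argue as in Lenglart's inequality \cite{Len}. For $\lambda>0$, let
$\nu^\lambda_s=\nu'_s$ if $\rho(\nu_s,\nu'_s)\le\lambda$, and $\nu^\lambda_s=\nu_s$
otherwise. By (i), $X^{u,\nu^\lambda}=X^{u,\nu'}$ on $\{D\le\lambda\}$. So
\eqref{Lp} gives
$$\PP\big(\|X^{u,\nu}-X^{u,\nu'}\|_T>\lambda\big)
\le\PP(D>\lambda)+K\lambda^{-p}\,\E(D\wedge\lambda)^p.$$
Integrate in $\lambda$, using
$\int_0^\infty\lambda^{-p}(D\wedge\lambda)^pd\lambda=\frac p{p-1}D$. The estimate
for $c$ then follows from the Lipschitz conditions.
\end{proof}

\section{A Chaining Inequality for Controlled Samples.}

This section is independent of the previous one. Here $N\ge1$ is arbitrary and $K$
is an absolute constant.

Let $A$ be a finite set, and let $\xi=(\xi_0,\dots,\xi_M)$ have independent
components. A {\it strategy} is a sequence $a=(a_0,\dots,a_{M-1})$ in which $a_k$ is
an $A$-valued measurable function of $\xi_0,\dots,\xi_k$. For a bounded measurable
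function $F(\ba,\xi)$, $\ba\in A^M$, let
$$v(F)=\sup_a\E F(a,\xi).$$
Let $\xi^1,\dots,\xi^N$ be independent copies of $\xi$, and
$\cA_k=\sigma(\xi^i_l:i\le N,\ l\le k)$, with $\cA_{-1}$ trivial. A {\it joint
strategy} is a family $(a^i_k)$ of $A$-valued random variables such that $a^i_k$ is
$\cA_k$-measurable. Thus each $a^i$ may use the past of the whole sample.

Let $\fF$ be a family of functions as above, separable in the uniform norm
$\|\cdot\|_\infty$. Let $H(\e)$ be the logarithm of the least number of sets of
diameter at most $\e$ needed to cover $\fF$. For a joint strategy, put
$$\Theta=\sup_{F\in\fF}\Big(\frac1N\sum_{i=1}^NF(a^i,\xi^i)-v(F)\Big)^+.$$

\begin{theorem}\label{chaining}
Suppose $\|F\|_\infty\le B$ for all $F\in\fF$, and let $\e_j=2^{-j}B$. For every
joint strategy, every integer $j_0\ge0$ and every $x\ge0$, with probability at least
$1-e^{-x}$,
\begin{equation}\label{dudley}
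\Theta\le K\Big(\e_{j_0}+\sum_{j=1}^{j_0}\e_j\sqrt{\frac{H(\e_j)+j+x}N}\,\Big).
\end{equation}
\end{theorem}

The bound does not depend on $M$ or $A$. If $A$ is a single point, it is Dudley's
bound \cite{Dud} for independent samples; for martingale versions, see
Rakhlin--Sridharan--Tewari \cite{RST}. In our case one has to chain
{\it supermartingales}, and two uniformly close supermartingales need not have
equally close martingale parts. The excess is governed by the compensators. These
turn out to be small along every chain that contributes to $\Theta$.

\begin{proof}
\step1{Dynamic programming.} Let $v^F_M=F$ and, for $0\le k<M$,
$$v^F_k(\ba_{<k},\xi_{\le k})=\max_{\ba_k\in A}
\int v^F_{k+1}(\ba_{\le k},\xi_{\le k},y)\,\PP(\xi_{k+1}\in dy).$$
Then $v(F)=\E v_0^F(\xi_0)$. Define $S^{F,i}_{-1}=0$ and
$S^{F,i}_k=v^F_k(a^i_{<k},\xi^i_{\le k})-v(F)$ for $0\le k\le M$. Each $S^{F,i}$ is
an $(\cA_k)$-supermartingale. Given $\cA_k$, the variable $S^{F,i}_{k+1}$ is a
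function of $\xi^i_{k+1}$ alone. Moreover,
\begin{equation}\label{Slip}
|S^{F,i}_k-S^{F',i}_k|\le2\|F-F'\|_\infty .
\end{equation}
Write the Doob decomposition $S^{F,i}=Y^{F,i}-I^{F,i}$, where $Y^{F,i}$ is a
martingale, $I^{F,i}$ is predictable and nondecreasing, and both vanish at $k=-1$. A
bar will denote the average over $i$ at time $M$. Thus
$\Theta=\sup_F(\bar S^F)^+$.

\step2{An exponential inequality.} We claim that if $2\|F-F'\|_\infty\le\delta$ and
$0<\lambda\delta\le\frac12$, then
\begin{equation}\label{expo}
\E\exp\Big\{N\Big[\lambda(\bar Y^F-\bar Y^{F'})-\lambda^2\delta^2
-2\lambda^2\delta(\bar I^F+\bar I^{F'})\Big]\Big\}\le1 .
\end{equation}
Let $D^i_k=S^{F,i}_k-S^{F',i}_k$ and $d^i_k=\E[D^i_{k+1}|\cA_k]-D^i_k$. Since
$|(1+\lambda D^i_k)^{-1}-1|\le2\lambda\delta$,
$$\E[1+\lambda D^i_{k+1}|\cA_k]
=(1+\lambda D^i_k)\Big(1+\frac{\lambda d^i_k}{1+\lambda D^i_k}\Big)
\le(1+\lambda D^i_k)\exp\big(\lambda d^i_k+2\lambda^2\delta|d^i_k|\big).$$
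By conditional independence in $i$, the process
$$\prod_{i=1}^N(1+\lambda D^i_k)
\exp\Big(-\sum_{l<k}\big(\lambda d^i_l+2\lambda^2\delta|d^i_l|\big)\Big)$$
is a positive supermartingale starting from $1$. We have
$$D^i_M-\sum_{l<M}d^i_l=Y^{F,i}_M-Y^{F',i}_M,\qquad
\sum_{l<M}|d^i_l|\le I^{F,i}_M+I^{F',i}_M .$$
Since $1+w\ge e^{w-w^2}$ for $|w|\le\frac12$, \eqref{expo} follows.

\step3{Chaining.} Let $\kappa_j=\sqrt{(H(\e_j)+j+x)/N}$ and $\delta_j=4\e_j$. For
$j_0=0$, \eqref{dudley} is trivial. We may assume that $\kappa_j\le\frac14$ for
$1\le j\le j_0$. Indeed, if $j$ is the first index for which this fails, then
$\e_{j-1}\le8\e_j\kappa_j$, and it suffices to prove \eqref{dudley} with $j-1$ in
place of $j_0$.

Let $\fF_0=\{0\}$. For $1\le j\le j_0$, let $\fF_j\subseteq\fF$ be an $\e_j$-net with
at most $e^{H(\e_j)}$ elements. Give each $F\in\fF_j$ a parent $F^-\in\fF_{j-1}$ with
$\|F-F^-\|_\infty\le2\e_j$. Apply \eqref{expo} with $\delta=\delta_j$ and
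$\lambda=\kappa_j/\delta_j$. By Markov's inequality and a union bound, outside an
event of probability $\sum_{j\ge1}e^{-j-x}\le e^{-x}$,
\begin{equation}\label{link}
\bar Y^F-\bar Y^{F^-}\le2\kappa_j\big(\delta_j+\bar I^F+\bar I^{F^-}\big),
\qquad F\in\fF_j,\quad1\le j\le j_0.
\end{equation}

Fix an outcome satisfying \eqref{link}, and $F\in\fF$ with $\bar S^F>0$. Choose
$F_{j_0}\in\fF_{j_0}$ within $\e_{j_0}$ of $F$, and put $F_{j-1}=F_j^-$ and
$y_j=\bar Y^{F_j}$. Then $y_0=0$ and $\|F-F_j\|_\infty\le2\e_j$. By \eqref{Slip},
\begin{equation}\label{selfbound}
\bar S^F+\bar I^{F_j}\le y_j+\delta_j,\qquad0\le j\le j_0,
\end{equation}
and both terms on the left are nonnegative. Inserting
$\bar I^{F_j}\le y_j+\delta_j$ into \eqref{link}, we obtain
$$y_j-y_{j-1}\le2\kappa_j\big(4\delta_j+2y_{j-1}+(y_j-y_{j-1})\big).$$
Hence $y_{j-1}\le\delta_{j-1}$ implies $y_j-y_{j-1}\le32\kappa_j\delta_j$. Let $j_*$
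be the first $j$ with $y_j>\delta_j$, and $j_*=j_0$ if there is none. Then
$y_{j_*}\le32\sum_{j=1}^{j_0}\kappa_j\delta_j$, and \eqref{selfbound} gives
$$\bar S^F\le y_{j_*}+\delta_{j_*}\le\delta_{j_0}+64\sum_{j=1}^{j_0}\kappa_j\delta_j .$$
This proves \eqref{dudley}.
\end{proof}

Taking $j_0=\lfloor\gamma^{-1}\log_2N\rfloor$ and integrating in $x$, we get the form
used below.

\begin{corollary}\label{poly}
Let $\gamma\ge2$ and $B\ge1$. Suppose $\|F\|_\infty\le B$ on $\fF$, and
$H(B\e)\le B\e^{-\gamma}$ for $N^{-1/\gamma}\le\e\le1$. Then for every joint strategy
and every $q\ge1$,
$$\|\Theta\|_{L^q}\le K_qB^{3/2}N^{-1/\gamma}(1+\log N).$$
\end{corollary}

\section{Convergence Rates for Controlled MF-FSVIEs.}

Define
\begin{equation}\label{gamma}
\gamma=\max\Big\{2,\frac1\alpha\Big\}\quad\text{if (H2) is assumed},\qquad
\gamma=n+\frac1\alpha\quad\text{otherwise}.
\end{equation}
The following is the main result of the paper.

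\begin{theorem}\label{main}
Let {\rm(H1)} hold. There is $K$, depending only on $n,d,\ell,\alpha,L,T$, such that
\begin{equation}\label{mainrate}
|V_N-V|\le KN^{-1/\gamma}(\log N)^K,\qquad N\ge3.
\end{equation}
Moreover, if $u\in\cU$ and $u^i$ is the copy of $u$ built from
$(\f^i,\zeta^i,W^i)$, then
\begin{equation}\label{nearopt}
J_N(u^1,\dots,u^N)-V_N\le J(u)-V+KN^{-1/\gamma}(\log N)^K .
\end{equation}
\end{theorem}

By \eqref{nearopt}, an optimal control of the MF-FSVIE, applied by each particle on
its own, is optimal among all centralized controls up to the stated error.

\subsection{Entropy estimates.}

Let $\cH$ be the convex hull of the functionals $x\mapsto f(x(t))$, with $f\in\cG$ and
$t\in[0,T]$, under the uniform norm on $\cK$. Let $\cM$ be the set of flows
$(\Law x(t))_{t\le T}$, where $x$ is a random element of $\cK$ taking finitely many
values, under the distance $\sup_t\rho(\mu_t,\mu'_t)$.

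\begin{lemma}\label{entropy}
For $N^{-1/\gamma}\le\e\le1$, each of $\cH$ and $\cM$ has a cover by sets of diameter
$\lesssim\e$ such that the logarithm of the number of sets is
$\lesssim\e^{-\gamma}$.
\end{lemma}

\begin{proof}
Take a time grid $(\tau_k)$ of mesh at most $\e^{1/\alpha}$, with at most
$K\e^{-1/\alpha}$ points. As $\e\ge1/N$, a path in $\cK$ oscillates by at most $2R\e$
on each cell. Round its values on the grid to $R\e\mathbb Z^n$. There are at most
$(K/\e)^n$ choices for the first value, and $K$ choices for each later one. Hence
\begin{equation}\label{coverK}
\cK\text{ is covered by }\exp(K\e^{-1/\alpha})\text{ sets of diameter at most }KR\e .
\end{equation}

\step1{The case without {\rm(H2)}.} Here $\cG$ is convex and has an $R\e$-net with
$\exp(K\e^{-n})$ elements (Kolmogorov--Tikhomirov \cite{KT}). Also, the probability
vectors of length $k$ have an $\e$-net in the $\ell^1$-norm with at most $(3/\e)^k$
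elements. Every $h\in\cH$ is within $2R\e$ of some $\sum_kw_kf_k(x(\tau_k))$, where
$w$ is a probability vector and $f_k\in\cG$. Rounding $w$ and each $f_k$ proves the
claim for $\cH$.

Divide the ball of radius $R$ into $K\e^{-n}$ cells of diameter at most $R\e$. A flow
$\mu\in\cM$ is determined up to $KR\e$ once the vector of cell masses of each
$\pi_\#\mu_{\tau_k}$ is known up to $\e$ in $\ell^1$. This proves the claim for $\cM$.

\step2{The set $\cH$ under {\rm(H2)}.} We use Maurey's sampling argument \cite{Pis}.
Restrict $z$ to a grid of mesh $1/N$, and $t$ to a grid of mesh $N^{-1/\alpha}$. This
gives a set $\cE$ of functionals $e(x)=f(x(t))$, with $\log|\cE|\le K\log N$, which
approximates all such functionals within $KR/N$ on $\cK$. So it suffices to consider
$h$ in the convex hull of $\cE$.

Let $k=\lceil\e^{-\gamma}\rceil\le N$, and let $e_1,\dots,e_k$ be i.i.d.\ elements of
$\cE$ with mean $h$. Each $e\in\cE$ is $1$-Lipschitz on $\cC$. Therefore
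\eqref{coverK} bounds the entropy of the family $\{e\mapsto\pm e(x)\mid x\in\cK\}$.
Corollary \ref{poly}, with $A$ a single point and sample size $k$, yields
$$\E\sup_{x\in\cK}\Big|\frac1k\sum_{l=1}^ke_l(x)-h(x)\Big|\lesssim k^{-1/\gamma}\le\e .$$
Thus $h$ is at distance $\lesssim\e$ from one of at most $|\cE|^k$ averages.

\step3{The set $\cM$ under {\rm(H2)}.} We sample separately at each scale, as in
Carl--Kyrezi--Pajor \cite{CKP}. The flow of a random path $x$ is determined up to
$KR/N$ by the vector $(\E e(x))_{e\in\cE}$, which we approximate in the maximum norm.
Choose $j_0\ge0$ with $\e\le2^{-j_0}<2\e$. Put $x_0=0$. For $1\le j\le j_0$, let $x_j$
be a point nearest to $x$ in a fixed $KR2^{-j}$-net of $\cK$ with
$\exp(K2^{j/\alpha})$ elements. Then
$$\Big|\E e(x)-\sum_{j=1}^{j_0}\E[e(x_j)-e(x_{j-1})]\Big|\le KR\e,\qquad
|e(x_j)-e(x_{j-1})|\le KR2^{-j}.$$
Let $k_j=\lceil(2^{-j}/\e)^2\rceil$. By Hoeffding's inequality and a union bound over
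$\cE$, the mean of the random vector $(e(x_j)-e(x_{j-1}))_{e\in\cE}$ is within
$KR\e\sqrt{\log N}$ of an average of $k_j$ of its possible values. The total error is
$\lesssim\e$. The logarithm of the number of choices is at most
$$K\sum_{j=1}^{j_0}k_j2^{j/\alpha}\le K\e^{-2}\sum_{j=1}^{j_0}2^{j(1/\alpha-2)}
\le Kj_0\e^{-\gamma}.$$
This completes the proof.
\end{proof}

\subsection{Proof of the main result.}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{truncation}, we may use the truncated data. The first four steps prove
that
\begin{equation}\label{hard}
V-J_N(\bu)\lesssim N^{-1/\gamma},\qquad\bu\in\cU_N .
\end{equation}

\step1{Reduction to finitely many actions.} By \eqref{maximal}, Gronwall's inequality
and dominated convergence, $J_N$ is continuous under convergence of controls in the
measure $dt\times d\PP$. Adapted step controls with finitely many values are dense for
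this convergence (Krylov \cite[Lemma 3.2.6]{Kry}). So we may assume that each $u^i$
takes values in a finite set $U_0$ and is constant on the intervals $[t_k,t_{k+1})$,
where $t_k=kT/M$ and $(T/M)^\alpha\le1/N$. No constant below depends on $U_0$ or $M$.

Let $\cG_0\subseteq\cG$ be a finite symmetric $\frac1N$-net. Let $\cP_0\subseteq\cP$ be
a finite $\frac1N$-net for $\rho$; it exists because $\cG$ is totally bounded. For a
flow $\mu$, let $\hat\mu\in\cP_0^M$ have as its $k$-th entry the point of $\cP_0$
nearest to $\mu_{t_k}$, with ties broken in a fixed order. Sequences indexed by
$0\le k<M$ are identified with step functions on $[0,T]$.

We use the setting of Section 3 with $A=U_0\times\cP_0$, $\xi_0=(\f,\zeta)$, and
$\xi_k=(W(t)-W(t_{k-1}))_{t\in[t_{k-1},t_k]}$. Each $\ba\in A^M$ is a deterministic
input. Its state and its cost are Borel functions of $(\f,W)$, denoted by $X(\ba,\xi)$
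and $c(\ba,\xi)$, with $|c|\le K$. By Lemma \ref{stability}(i), the state and the cost
under a strategy $a$ are $X(a,\xi)$ and $c(a,\xi)$. The same holds for each particle
under a joint strategy. For $\ba=(u_k,\nu_k)_{k<M}$ and $m\in\cP_0^M$, put
$$D(\ba,m)=\max_{k<M}\rho(\nu_k,m_k).$$

\step2{An exact penalty.} Let $a=(u,\nu)$ be a strategy, $Z=X(a,\xi)$, and let
$m\in\cP_0^M$ be deterministic. Put
$$\Delta(a,m)=\max_{k<M,\,f\in\cG_0}\Big(\E\big[f(Z(t_k))1_\cK(Z)\big]-m_k(f)\Big)\ge0.$$
We claim that there is a constant $\Lambda>0$, with the same dependence as $K$, such
that
\begin{equation}\label{penalty}
V\le\E c(a,\xi)+\Lambda\Big(\E D(a,m)+\Delta(a,m)+\frac1N\Big).
\end{equation}
Let $\eta$ denote the bracket in \eqref{penalty}, and let $Y=X^{u,m}$. By \eqref{L1},
$$\E\|Y-Z\|_T+\E|c(u,m)-c(a,\xi)|\le K\eta.$$
For $s\in[t_k,t_{k+1}]$, using \eqref{tail} and the symmetry of $\cG_0$, we have
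$$\rho(\Law Y(s),m_k)\le\E\|Y-Z\|_T+\E|Z(s)-Z(t_k)|+\rho(\Law Z(t_k),m_k)\le K\eta .$$
Now $u\in\cU$. Let $(X,\mu)$ be the corresponding solution of \eqref{state}. Then
$\rho(\mu_s,m_s)\le\E\|X-Y\|_s+K\eta$. By \eqref{Lp} and Gronwall's inequality,
$\sup_s\rho(\mu_s,m_s)\le K\eta$. Using \eqref{L1} once more,
$$V\le J(u)=\E c(u,\mu)\le\E c(u,m)+K\eta\le\E c(a,\xi)+K\eta .$$
This is \eqref{penalty}.

\step3{Separation.} Fix $m$. To a strategy $a$, associate the vector with coordinates
$$\E\big[c(a,\xi)+\Lambda D(a,m)+\Lambda f(Z(t_k))1_\cK(Z)\big]-\Lambda m_k(f),
\qquad k<M,\quad f\in\cG_0 .$$
These vectors form a convex set. Indeed, to mix two strategies, use the first with
$\zeta/\lambda$ in place of $\zeta$ when $\zeta<\lambda$, and the second with
$(\zeta-\lambda)/(1-\lambda)$ otherwise. By \eqref{penalty}, this set misses the open
orthant where all coordinates are less than $V-\Lambda/N$. So there is a probability
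vector $(w_{k,f})$, depending on $m$, whose scalar product with each of these vectors is
at least $V-\Lambda/N$. Define
\begin{gather*}
h_m(x)=\sum_{k,f}w_{k,f}f(x(t_k)),\qquad\langle m\rangle=\sum_{k,f}w_{k,f}m_k(f),\\
F_m(\ba,\xi)=-c(\ba,\xi)-\Lambda D(\ba,m)-\Lambda\,(h_m1_\cK)(X(\ba,\xi)).
\end{gather*}
Then $h_m\in\cH$, and
\begin{equation}\label{dual}
v(F_m)\le-V-\Lambda\langle m\rangle+\Lambda/N .
\end{equation}

\step4{Chaining.} Let $\fF=\{F_{\hat\mu}\mid\mu\in\cM\}$. This family is finite and
bounded by $KR$, and
$$\|F_{\hat\mu}-F_{\hat\mu'}\|_\infty\le\Lambda\Big(\sup_t\rho(\mu_t,\mu'_t)+\frac2N
+\sup_\cK|h_{\hat\mu}-h_{\hat\mu'}|\Big).$$
Combining the two covers of Lemma \ref{entropy}, we see that Corollary \ref{poly}
applies with $B\lesssim1$. Therefore $\E\Theta\lesssim N^{-1/\gamma}$ for every joint
strategy.

Let $(X^i,\mu^N)$ solve \eqref{particles} under $\bu$. Take the joint strategy
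$a^i_k=(u^i(t_k),\hat\mu^N_k)$, and put $Z^i=X(a^i,\xi^i)$. Let $\Omega_0$ be the event
that all $X^i$ and $Z^i$ belong to $\cK$. By \eqref{tail},
$\PP(\Omega_0^c)\le2N^{1-2p}$. The quantity $\sup_s\rho(\mu^N_s,\hat\mu^N_s)$ is at
most $3R/N$ on $\Omega_0$, and at most $2R$ everywhere. So \eqref{L1} gives
\begin{equation}\label{discr}
\max_i\E\|X^i-Z^i\|_T+\Big|J_N(\bu)-\frac1N\sum_i\E c(a^i,\xi^i)\Big|\le\frac{KR}N .
\end{equation}
On $\Omega_0$ we have $\mu^N\in\cM$. Since $\Theta$ is a supremum over $\fF$, we may take
$m=\hat\mu^N$ there, outcome by outcome. For this choice,
$$D(a^i,m)=0,\qquad
\frac1N\sum_ih_m(Z^i)-\langle m\rangle\le\frac1N\sum_i\|X^i-Z^i\|_T+\frac1N .$$
Together with \eqref{dual} and the definition of $\Theta$, this yields
$$V\le\frac1N\sum_ic(a^i,\xi^i)+\Theta+\frac\Lambda N\sum_i\|X^i-Z^i\|_T+\frac{2\Lambda}N
\qquad\text{on }\Omega_0.$$
The costs are bounded on $\Omega_0^c$. Taking expectations and using \eqref{discr}, we
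obtain \eqref{hard}.

\step5{The reverse inequality.} Let $u\in\cU$, with solution $(X,\mu)$. Let
$(u^i,\bar X^i)$ be the independent copies of $(u,X)$, with empirical flow $\bar\mu^N$.
Let $X^i$ solve \eqref{particles} with these controls. The class $\cG$ has an $R\e$-net
with $\exp(K\e^{-\gamma})$ elements for every $\e\le1$. So Corollary \ref{poly}, with
$A$ a single point, gives
$\sup_s\|\rho(\bar\mu^N_s,\mu_s)\|_{L^p}\lesssim N^{-1/\gamma}$. Also,
$$\rho(\mu^N_s,\mu_s)\le\frac1N\sum_i\|X^i-\bar X^i\|_s+\rho(\bar\mu^N_s,\mu_s).$$
By \eqref{Lp} and Gronwall's inequality, $\|X^i-\bar X^i\|_T$ and $\rho(\mu^N_s,\mu_s)$
have $L^p$-norms $\lesssim N^{-1/\gamma}$. Hence
$|J_N(u^1,\dots,u^N)-J(u)|\lesssim N^{-1/\gamma}$. With \eqref{hard}, this proves
\eqref{mainrate} and \eqref{nearopt}.
\end{proof}

Data of linear growth give the same exponent.

\begin{corollary}
Suppose that \eqref{bounded} is required only for $x=0$ and $\mu=\delta_0$. Then
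$|V_N-V|\le K_\e N^{-1/\gamma+\e}$ for every $\e>0$.
\end{corollary}

\begin{proof}
By \eqref{maximal} and Gronwall's inequality, each moment of $\|X\|_T$ and $\|X^i\|_T$
is bounded uniformly in $N$ and in the controls. So the proof of Lemma
\ref{truncation} works with $R=N^{\e/2}$, with an error $K_\e/N$. The truncated data
are bounded by $KR$. Divide the state, the free term and the data by $R$, and replace
$\theta(z,y)$ by $\theta(Rz,\pi(Ry))/R$. The new problem satisfies the hypotheses of
Theorem \ref{main} with constants independent of $N$. Apply that theorem and multiply
by $R$.
\end{proof}

\section{Sharpness of the Rates.}

In this section $c>0$ denotes a constant independent of $N$.

\subsection{Optimality of the exponents.}

\begin{theorem}\label{sharp}
Let $n\ge1$ and $\alpha\in(0,1)$. In each of the two cases of \eqref{gamma}, there are
data satisfying the corresponding hypotheses, and independent of $N$, such that
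$$V-V_N\ge cN^{-1/\gamma}(\log N)^{-6},\qquad N\ge3.$$
\end{theorem}

The idea is that the particles can agree on a code word that records the fluctuations
of their own sample. Codes were used in a related way by Feldman \cite{Fel}, in lower
bounds for empirical risk minimization.

\begin{proof}
In the case of (H2) with $\alpha\ge\frac12$, take $b=\sigma=g=0$ and
$G(x,\mu)=-(|\int y_1\mu(dy)|\wedge1)$. Let $\f\equiv\pm\mathbf e$ with equal
probabilities, where $\mathbf e$ is the first basis vector. Then $V=0$ and
$V_N\le-cN^{-1/2}$.

In the remaining cases, take $T=2$, $U=[-1,1]$, $\sigma=0$, and
$b=(t-s)^{\alpha-1}1_{\{s\ge1\}}u\,\mathbf e$. Thus $X=\f$ on $[0,1]$.

\step1{A code made of reachable paths.} Fix $0\ne\psi\in C_c^\infty(0,1)$ with
$0\le\psi\le1$. By Abel's inversion formula,
$$\psi(t)=\int_0^t(t-s)^{\alpha-1}\chi(s)ds,\qquad
\chi(s)=\frac1{\Gamma(\alpha)\Gamma(1-\alpha)}\int_0^s(s-r)^{-\alpha}\psi'(r)dr .$$
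Since $\int\psi'=0$, we have $|\chi(s)|\le K(1+s)^{-1-\alpha}$. Put $\chi=0$ on
$(-\infty,0)$. For an integer $m\ge1$, let $k=8m$ and $\e=c_0k^{-\alpha}$. For
$w\in\{\pm1\}^k$, let
$$e_w(t)=\e\sum_{l=1}^kw_l\psi(kt-l+1)\,\mathbf e,\qquad
u_w(s)=c_0\sum_{l=1}^kw_l\chi(ks-l+1).$$
Then $e_w(t)=\int_0^t(t-s)^{\alpha-1}u_w(s)ds\,\mathbf e$ for all $t\ge0$. The path $e_w$
vanishes outside $(0,1)$, is bounded by $\e$, and has $\alpha$-H\"older norm at most
$K$. We fix $c_0\le\frac1{10}$, independent of $m$, so that $|u_w|\le1$ everywhere.

By the Varshamov--Gilbert bound \cite[Lemma 2.9]{Tsy}, there are $2^m$ words $w$ with
pairwise Hamming distances at least $k/8$. The corresponding paths are
$c_1\e$-separated in $L^1(0,1)$, where $c_1=\frac14\int\psi$. Relabel them as
$e_\varsigma$, $\varsigma\in\{\pm1\}^m$. Give $2m$ of them the second labels
$e_{l,\iota}$, with $1\le l\le m$ and $\iota=\pm1$.

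\step2{One block.} Let $\Sigma=\{0\}$ in the case of (H2), and
$\Sigma=10\e\mathbb Z^n\cap[0,1]^n$ otherwise. A {\it type} is a triple $(z,l,\iota)$,
uniformly distributed on $\Sigma\times\{1,\dots,m\}\times\{\pm1\}$. Put $L_0=8/c_1$. For
paths $x',x''$ on $[0,1]$ and $\mu\in\cP$, define
\begin{align*}
G_m(x',x'')&=\e\wedge\min_{z,l,\iota,\varsigma}\Big(-\e\iota\varsigma_l
+L_0\|x'-z-e_{l,\iota}\|_\infty+L_0\|x''-z-e_\varsigma\|_\infty\Big),\\
g_m(\mu)&=L_0\min_{(a_z):\,|a_z|\le\e}\ \int\min_{z\in\Sigma}\big(|y-z-a_z|\wedge1\big)\mu(dy).
\end{align*}
Let $(z,l,\iota)$ be a type, $X'=z+e_{l,\iota}$, and let $X''$ be any bounded continuous
process. We claim that
\begin{equation}\label{block}
\E G_m(X',X'')+\int_0^1g_m(\Law X''(t))dt\ge0 .
\end{equation}
Choose minimizers $(a_{z'}(t))_{z'\in\Sigma}$ in $g_m(\Law X''(t))$, measurably in $t$.
They are deterministic. Let $\varsigma(z')$ minimize $\|e_\varsigma-a_{z'}\|_{L^1}$. The
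left side of \eqref{block} is the mean of
$$C=G_m(X',X'')+L_0\int_0^1\min_{z'}\big(|X''(t)-z'-a_{z'}(t)|\wedge1\big)dt .$$
It suffices to show that $C\ge-\e\iota\,\varsigma(z)_l$, because the right side has mean
zero.

This is clear if $C\ge\e$. Otherwise, the two distances at the minimum in $G_m$, and the
integral in $C$, are all less than $2\e/L_0=c_1\e/4$. The first distance forces the
minimizer to be $(z,l,\iota,\varsigma)$, with the true type and some $\varsigma$. The
second gives $|X''-z|\le2\e$, so the integrand in $C$ equals $|X''-z-a_z|$. Hence
$\|e_\varsigma-a_z\|_{L^1}<c_1\e/2$, and $\varsigma=\varsigma(z)$. Thus
$C\ge G_m\ge-\e\iota\,\varsigma(z)_l$, which proves \eqref{block}.

Now take $N$ independent types $(z^i,l^i,\iota^i)$. Let $\varsigma^*(z)_l$ be the sign of
the sum of $\iota^i$ over those $i$ with $(z^i,l^i)=(z,l)$, with $+1$ in case of a tie.
Let particle $i$ use $X''=z^i+e_{\varsigma^*(z^i)}$. Then $g_m$ vanishes along the
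empirical flow. Each class $(z,l)$ makes a nonpositive total contribution to the cost
$G_m$, and a class with one particle contributes at most $-\e$. So the expected average
cost is at most
\begin{equation}\label{gain}
-\e\Big(1-\frac1{m|\Sigma|}\Big)^{N-1}.
\end{equation}
This is always nonpositive, and it is at most $-\e/3$ if $m|\Sigma|\ge N$.

\step3{Superposition.} For $j\ge1$, take the block with $m_j=2^j$, and an independent
type $(z_j,l_j,\iota_j)$. Let $\delta_j=1/(6j^2)$. Choose intervals
$I_j=[s_j,s_j+\delta_j]$ whose $\delta_j$-neighborhoods are disjoint and lie in $(0,1)$.
For $x\in\cC$ and $t\in[0,1]$, put
$$x'_j(t)=\delta_j^{-2}x(s_j+\delta_jt),\qquad x''_j(t)=\delta_j^{-2}x(1+s_j+\delta_jt).$$
Define $\f$ on $I_j$ and $1+I_j$ by $\f'_j=z_j+e_{l_j,\iota_j}$ and $\f''_j=z_j$. Let it
go linearly to zero over a length $\delta_j$ on both sides of these intervals, and vanish
elsewhere. Its $\alpha$-H\"older norm is at most $K\sum_j\delta_j^{2-\alpha}$. Let
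$$G(x)=\sum_j\delta_j^3G_{m_j}(x'_j,x''_j),\qquad
g(s,\mu)=\sum_j1_{1+I_j}(s)\,\delta_j^2\,g_{m_j}\big((\delta_j^{-2}\mathrm{id})_\#\mu\big).$$
Then (H1) holds. When $\Sigma=\{0\}$, (H2) holds with the kernel
$\theta((a,\lambda),y)=|y-a|\wedge|\lambda|$.

The total cost is the sum of the block costs with weights $\delta_j^3$. So $V\ge0$ by
\eqref{block}. The $N$ particles can carry out the plan of Step 2 in all blocks at once,
by using
$$u^i(s)=\sum_j\delta_j^{2-\alpha}\,u_{\varsigma^*_j(z^i_j)}\big((s-1-s_j)/\delta_j\big)\in[-1,1].$$
Let $j$ be the first index with $m_j|\Sigma_j|\ge N$. Then $j\le K\log N$, and
\eqref{gain} gives $V_N\le-c\,\delta_j^3m_j^{-\alpha}$. If $\Sigma=\{0\}$, then
$m_j\le2N$. Otherwise $|\Sigma|\ge cm^{n\alpha}$ in every block, so
$m_j\le KN^{1/(1+n\alpha)}$. In both cases $m_j^{-\alpha}\ge cN^{-1/\gamma}$.
\end{proof}

\subsection{The effect of a common noise.}

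Let $W^0$ be a further independent scalar Brownian motion. Add the term $\sigma^0W^0(t)$,
with a constant vector $\sigma^0$, to \eqref{state} and \eqref{particles}. All controls
may now observe $W^0$, and $\mu_s$ becomes the conditional law of $X(s)$ given $W^0$. In
the Markovian setting of \cite{Mun}, this does not affect the rate $N^{-1/n}$. With
memory, it destroys every algebraic rate.

\begin{theorem}\label{common}
There are data satisfying {\rm(H1)--(H2)} with $n=3$ and $\alpha=\frac12$, and a vector
$\sigma^0$, all independent of $N$, such that
$$V-V_N\ge c(\log N)^{-5},\qquad N\ge3.$$
\end{theorem}

The construction borrows the round-by-round reduction of the sum-check protocol
(Lund--Fortnow--Karloff--Nisan \cite{LFKN}) and the idea of testing multilinearity
(Babai--Fortnow--Lund \cite{BFL}). The common noise supplies the public coins.

\begin{proof}
Let $T=2$, $U=[-1,1]$, $g=0$, and
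$$X(t)=\Big(\f_1(t),\ \int_1^{t\vee1}u(s)ds,\ W^0(t)\Big).$$

\step1{The data.} For $j\ge1$, let $m=2^j$ and $I_j=(\frac1m,\frac2m)$. Choose a prime
$q\in[40m,80m]$, and put $\delta=1/(3m^2q)$ and $\e=\delta/40$. The index $j$ is
suppressed in these symbols. Identify the field $\mathbb Z_q$ with $\{0,\dots,q-1\}$.

Let $y=(y_1,\dots,y_m)$ be uniform on $\mathbb Z_q^m$, independently for different $j$.
At the times $\tau_k=\frac1m+\frac k{m(m+1)}$, $1\le k\le m$, set
$\f_1(\tau_k)=\delta y_k$. Let $\f_1$ vanish off $\bigcup_jI_j$, and interpolate linearly.
Then $\f_1$ is $1$-Lipschitz.

Let $t_l=1+\frac l{2m+1}$. Divide $\R$ into $q$ intervals of equal probability under the
Gaussian law $\mathcal N(0,\frac1{2m+1})$. Let $r_k\in\mathbb Z_q$ be the index of the
interval containing $W^0(t_{2k})-W^0(t_{2k-1})$. The probability that one of these $m$
increments lies within $2\e$ of an endpoint is at most $4\e qm^{3/2}\le\frac1{30}$.

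Let $\cS_j$ be the set of paths $x=(x_1,x_2,x_3)$ for which there are
$y,s,r\in\mathbb Z_q^m$ and $v\in\mathbb Z_q$ with the following properties. For each
$k$, the increment $x_3(t_{2k})-x_3(t_{2k-1})$ lies in the $r_k$-th interval, at distance
at least $2\e$ from its endpoints. Further,
$$x_1(\tau_k)=\delta y_k,\quad x_2(t_{2k-1})=\delta s_k,\quad x_2(2)=\delta v,\qquad
v=y_1^2+\sum_{k=1}^ms_k(r_k-y_k)\ \text{ in }\mathbb Z_q .$$
With $\chi_j(w)=\dist(w,\R\setminus I_j)$, define
$$G_j(x,\mu)=\dist(x,\cS_j)\wedge\e+\int\big(|x_2(2)-w_2|\wedge\e\big)\mu(dw),\qquad
G(x,\mu)=\sum_j\chi_j(x_3(1))G_j(x,\mu).$$
The intervals $I_j$ are disjoint. So (H1) holds, and (H2) holds with the kernel
$\theta(z,w)=|z_1-w_2|\wedge|z_2|$.

Let $V^j$ and $V^j_N$ be the values for the $j$-th summand of $G$ alone. The events
$\{W^0(1)\in I_j\}$ are disjoint and known before the control acts. Therefore
$V=\sum_jV^j$ and $V_N=\sum_jV_N^j$. Also $V^j_N\le V^j$. Indeed, copies of a mean-field
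control leave the mean of the first term of $G_j$ unchanged, and multiply that of the
second by $1-\frac1N$. Hence $V-V_N\ge V^j-V^j_N$ for every $j$.

Fix the first $j$ with $2^m\ge N$, so that $m\le2\log_2N$. Let
$\lambda_j=\E\chi_j(W^0(1))\ge cm^{-2}$. From now on we work under the probability with
density $\chi_j(W^0(1))/\lambda_j$. This changes only the law of $W^0$ on $[0,1]$.

\step2{The particles can interpolate.} The multilinear polynomials on $\mathbb Z_q^m$
form a space of dimension $2^m\ge N$. Let $y^1,\dots,y^N$ be the vectors carried by the
particles. For each $i$, some nonzero multilinear polynomial vanishes at
$y^1,\dots,y^{i-1}$. It has degree at most $m$. By the Schwartz--Zippel lemma \cite{Sch},
it vanishes at $y^i$ with conditional probability at most $m/q$. So, with probability at
least $1-m/q$, evaluation at $y^i$ is linearly independent of the earlier evaluations.
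At time $0$, the planner chooses a multilinear $P$ with $P(y^i)=(y^i_1)^2$ for all such
$i$.

During $[t_{2k-2},t_{2k-1}]$, particle $i$ moves its second coordinate to $\delta s^i_k$,
where
$$s^i_k=P(r_{<k},1,y^i_{>k})-P(r_{<k},0,y^i_{>k}).$$
During $[t_{2m},2]$, it moves to $\delta P(r)$. These moves are adapted, and they are
feasible because $\delta q\le\frac1{2m+1}$. By multilinearity,
$P(r)=P(y^i)+\sum_ks^i_k(r_k-y^i_k)$. So $X^i\in\cS_j$ except with probability at most
$\frac1{40}+\frac1{30}$. All particles end with the same second coordinate, so the
interaction term vanishes. Thus
\begin{equation}\label{complete}
V_N^j\le\lambda_j\e/10 .
\end{equation}

\step3{The mean-field population cannot.} Take any mean-field control. Let $s_k$ be the
element of $\{0,\dots,q-1\}$ nearest to $X_2(t_{2k-1})/\delta$. Define elements $v_k$ of
$\mathbb Z_q$ and affine functions $\phi_k$ on $\mathbb Z_q$ by
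$$v_0=y_1^2,\qquad\phi_k(w)=v_{k-1}+s_k(w-y_k),\qquad v_k=\phi_k(r_k).$$
If $\dist(X,\cS_j)<\e$, then a path of $\cS_j$ within $\e$ of $X$ has the same $y,s,r$.
In that case $|X_2(2)-\delta v_m|<\e$. Let $X'$ be a conditionally independent copy of $X$
given $W^0$. Since $\delta-2\e\ge\e$,
\begin{equation}\label{pair}
\begin{split}
\E G_j(X,\mu_2)&=\E\Big[\frac{\dist(X,\cS_j)\wedge\e+\dist(X',\cS_j)\wedge\e}2
+|X_2(2)-X'_2(2)|\wedge\e\Big]\\
&\ge\frac\e2\,\PP(v_m\ne v'_m).
\end{split}
\end{equation}

Let $\mathcal B_k=\sigma(W^0,y_{k+1},\dots,y_m)$. For a random variable $Z$ with finitely
many values, put
$$\Col_k(Z)=\E\sum_z\PP(Z=z\,|\,\mathcal B_k)^2 .$$
This is the probability that $Z=Z'$, where $Z'$ is obtained by keeping
$W^0,y_{k+1},\dots,y_m$ and resampling everything else. In particular,
$\PP(v_m=v_m')=\Col_m(v_m)$ in \eqref{pair}.

Under this resampling, the pair $(\phi_k,\phi'_k)$ depends on $W^0$ only up to time
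$t_{2k-1}$. So it is independent of $r_k$. Distinct affine functions agree in at most one
point. Hence
$$\Col_k(v_k)\le\Col_k(\phi_k)+1/q .$$
Next, $\mathcal B_k\subseteq\mathcal B_{k-1}$, and $v_{k-1}=\phi_k(y_k)$ with $y_k$ being
$\mathcal B_{k-1}$-measurable. Using Jensen's inequality for the first step, we get
$$\Col_k(\phi_k)\le\Col_{k-1}(\phi_k)\le\Col_{k-1}(v_{k-1}).$$
Finally, $\phi_1=\phi'_1$ forces $\phi_1(y'_1)=(y'_1)^2$. Here $y_1'$ is independent of
$\phi_1$, and this quadratic equation has at most two roots. So $\Col_1(\phi_1)\le2/q$.
Altogether, $\Col_m(v_m)\le(m+2)/q\le\frac1{20}$.

By \eqref{pair}, $V^j\ge\frac{19}{40}\lambda_j\e$. With \eqref{complete}, we conclude that
$V-V_N\ge\lambda_j\e/3\ge cm^{-5}$.
\end{proof}

We close with the questions that these results leave open. The powers of $\log N$ have not
been optimized. Apart from the exponent $\frac12$, the lower bounds use a path-dependent
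terminal cost, and we do not know whether they persist when the memory enters only through
the Volterra kernels. Lastly, the model of \cite{SWY} also allows the interaction kernels
to be random and to depend on the controls of the other particles. Such interactions are
not covered by Theorem \ref{main}, since the resulting field need not have the regularity
used in Lemma \ref{entropy}.

\begin{thebibliography}{99}

\bibitem{BFL} L.~Babai, L.~Fortnow and C.~Lund, {\it Non-deterministic exponential time
has two-prover interactive protocols}, Comput. Complexity, 1 (1991), 3--40.

\bibitem{BEZ} E.~Bayraktar, I.~Ekren and X.~Zhang, {\it Convergence rate of particle
system for second-order PDEs on Wasserstein space}, SIAM J. Control Optim., 63 (2025).

\bibitem{BT} B.~Bouchard and X.~Tan, {\it Limit theory for mean-field control problems
with common noise adapted controls}, arXiv:2509.14734.

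\bibitem{CDJS} P.~Cardaliaguet, S.~Daudin, J.~Jackson and P.~E.~Souganidis, {\it An
algebraic convergence rate for the optimal control of McKean--Vlasov dynamics}, SIAM J.
Control Optim., 61 (2023); arXiv:2203.14554.

\bibitem{CKP} B.~Carl, I.~Kyrezi and A.~Pajor, {\it Metric entropy of convex hulls in
Banach spaces}, J. London Math. Soc., 60 (1999), 871--896.

\bibitem{CDJM} A.~Cecchin, S.~Daudin, J.~Jackson and M.~Martini, {\it Quantitative
convergence for mean field control with common noise and degenerate idiosyncratic noise},
arXiv:2409.14053.

\bibitem{DDJ} S.~Daudin, F.~Delarue and J.~Jackson, {\it On the optimal rate for the
convergence problem in mean field control}, J. Funct. Anal., 287 (2024); arXiv:2305.08423.

\bibitem{DPT} M.~F.~Djete, D.~Possama\"\i\ and X.~Tan, {\it McKean--Vlasov optimal control:
limit theory and equivalence between different formulations}, Math. Oper. Res., 47 (2022),
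2891--2930.

\bibitem{Dud} R.~M.~Dudley, {\it The sizes of compact subsets of Hilbert space and
continuity of Gaussian processes}, J. Funct. Anal., 1 (1967), 290--330.

\bibitem{Fel} V.~Feldman, {\it Generalization of ERM in stochastic convex optimization: the
dimension strikes back}, Adv. Neural Inf. Process. Syst., 29 (2016).

\bibitem{GPW} M.~Germain, H.~Pham and X.~Warin, {\it Rate of convergence for particle
approximation of PDEs in Wasserstein space}, J. Appl. Probab., 59 (2022), 992--1008.

\bibitem{KT} A.~N.~Kolmogorov and V.~M.~Tikhomirov, {\it $\e$-entropy and $\e$-capacity of
sets in function spaces}, Uspekhi Mat. Nauk, 14 (1959), 3--86.

\bibitem{Kry} N.~V.~Krylov, {\it Controlled Diffusion Processes}, Springer, 1980.

\bibitem{Lac} D.~Lacker, {\it Limit theory for controlled McKean--Vlasov dynamics}, SIAM J.
Control Optim., 55 (2017), 1641--1672.

\bibitem{Len} E.~Lenglart, {\it Relation de domination entre deux processus}, Ann. Inst. H.
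Poincar\'e Sect. B, 13 (1977), 171--179.

\bibitem{LFKN} C.~Lund, L.~Fortnow, H.~Karloff and N.~Nisan, {\it Algebraic methods for
interactive proof systems}, J. ACM, 39 (1992), 859--868.

\bibitem{McK} H.~P.~McKean, {\it Propagation of chaos for a class of non-linear parabolic
equations}, Lecture Series in Differential Equations, Session 7, Catholic Univ., 1967,
41--57.

\bibitem{Mun} S.~Munoz, {\it The optimal rate of convergence in mean field control via
recoupled shadow flows}, arXiv:2607.11062.

\bibitem{Pis} G.~Pisier, {\it Remarques sur un r\'esultat non publi\'e de B.~Maurey},
S\'eminaire d'Analyse Fonctionnelle 1980--1981, \'Ecole Polytechnique, Exp. V.

\bibitem{PS} D.~J.~Pr\"omel and D.~Scheffels, {\it Mean-field stochastic Volterra
equations}, preprint, 2023.

\bibitem{RST} A.~Rakhlin, K.~Sridharan and A.~Tewari, {\it Sequential complexities and
uniform martingale laws of large numbers}, Probab. Theory Related Fields, 161 (2015),
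111--153.

\bibitem{Sch} J.~T.~Schwartz, {\it Fast probabilistic algorithms for verification of
polynomial identities}, J. ACM, 27 (1980), 701--717.

\bibitem{SWY} Y.~Shi, T.~Wang and J.~Yong, {\it Mean-field backward stochastic Volterra
integral equations}, Discrete Contin. Dyn. Syst. Ser. B, 18 (2013), 1929--1967.

\bibitem{Szn} A.-S.~Sznitman, {\it Topics in propagation of chaos}, Lecture Notes in Math.
1464, Springer, 1991, 165--251.

\bibitem{Tsy} A.~B.~Tsybakov, {\it Introduction to Nonparametric Estimation}, Springer, 2009.

\bibitem{Whi} P.~Whittle, {\it Restless bandits: activity allocation in a changing world},
J. Appl. Probab., 25A (1988), 287--298.

\end{thebibliography}
\end{document}
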